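\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}

\title[Fourier asymptotics of self-similar solutions to mKdV]
{A short proof of the Fourier asymptotics of self-similar solutions to the
modified Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35C06 (primary), 35Q53, 34E05, 34M55}

\begin{document}

\begin{abstract}
Correia, C\^ote and Vega described the Fourier transform of small self-similar
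solutions to the modified Korteweg-de Vries equation. We give a short,
elementary proof of their theorem. The profile is built in physical space, by
the maximum principle and one step of averaging, and a single one-dimensional
oscillatory integral carries the result to Fourier space. The proof gives a
faster decay of the remainder, and it corrects three explicit constants in the
original statement.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the modified Korteweg-de Vries equation
\begin{equation}\label{mkdv}\tag{mKdV}
\partial_t U+\partial_x^3U+\e\,\partial_x(U^3)=0,\qquad U(t,x)\in\R,
\end{equation}
in both the focusing ($\e=1$) and the defocusing ($\e=-1$) case. Its
self-similar solutions are the functions $U(t,x)=t^{-1/3}V(t^{-1/3}x)$ whose
profile satisfies, for some $\alpha\in\R$,
\begin{equation}\label{painleve}
V''=\frac13\,yV-\e V^3+\alpha .
\end{equation}
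They enter the long time behavior of small solutions to \eqref{mkdv}
\cite{HN99,GPR16,HG16}, and they describe the formation of corners in a flow of
plane curves \cite{PV07}.

\bigskip

Equation \eqref{painleve} is a form of the Painlev\'e II equation, and its
solutions are well understood in physical space. For $\e=-1$ and $\alpha=0$, see
Hastings and McLeod \cite{HM80} and Deift and Zhou \cite{DZ95}. Perelman and
Vega \cite{PV07} treated small focusing profiles by ODE methods. For $\e=-1$ and
$\alpha\ne0$, Dunst and Kokocki \cite{DK} used a Riemann-Hilbert problem to
refine the expansion of $V$ at $-\infty$ and to find the limits of $\hat V$ at
$0^\pm$.

The description of $\hat V$ and $\hat V'$ at all frequencies is due to Correia,
C\^ote and Vega \cite[Theorem~1]{CCV}, and the stability results of
\cite{CC22,CC24} rest on it. Their proof is a fixed point argument in Fourier
space around a two term ansatz. There the nonlinearity is a trilinear
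oscillatory integral, which has to be estimated region by region, and separately
for the ansatz and for the remainder. Correia, Pereira and Santos \cite{CPS}
have since reviewed this method and extended it to other equations. We know of
no other proof of the theorem.

\bigskip

Our purpose is to prove it without any multilinear estimate, and without using
integrability. We set $\hat f(\xi)=\int e^{-iy\xi}f(y)\,dy$. Following
\cite{CCV}, let $Z^k$ be the space of functions $z$ with
$z(-\xi)=\overline{z(\xi)}$ and finite norm
\[
\|z\|_{Z^k}=\|(1+|\xi|^k)z\|_{L^\infty(\R)}
+\|(1+|\xi|^{k+1})z'\|_{L^\infty(0,+\infty)}
+\|(1+|\xi|^{k+1})z'\|_{L^\infty(-\infty,0)} .
\]
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,1)$ and to $1$ on
$(2,+\infty)$.

\begin{thm}\label{th1}
Let $\e\in\{\pm1\}$. There is $\epsilon_0>0$ with the following property. For
all $c,\alpha\in\R$ with $c^2+\alpha^2<\epsilon_0$, there are
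$A=A(c,\alpha)\in\C$ and a smooth, bounded, real valued solution $V$ of
\eqref{painleve} on $\R$ such that $\hat V\in L^\infty(\R)$ and
\begin{equation}\label{asymp}
\forall\xi>0,\qquad e^{-i\xi^3}\hat V(\xi)=\chi(\xi)e^{ia\ln\xi}
\Big(A+Be^{2ia\ln\xi}\,\frac{e^{-\frac89i\xi^3}}{\xi^3}\Big)+z(\xi),
\end{equation}
where
\begin{equation}\label{aB}
a=-\frac{3\e}{4\pi}|A|^2,\qquad
B=\frac{3\sqrt3\,i\e}{32\pi}\,e^{-3ia\ln3}A^3,
\end{equation}
and, for every $k\in[0,1]$,
\begin{equation}\label{rem}
\|z\|_{Z^k}\lesssim|A|,\qquad z(0^+)=c+3\pi i\alpha .
\end{equation}
The map $(c,\alpha)\mapsto A$ is a bi-Lipschitz $C^1$ diffeomorphism onto a
neighbourhood of $0\in\C$, and
\begin{equation}\label{Alin}
A=c+3\pi i\alpha+O(|c|^3+|\alpha|^3).
\end{equation}
\end{thm}

\begin{nb}
In \cite{CCV}, the range of $k$ is $(\frac12,\frac47)$, and the map
$(c,\alpha)\mapsto A$ is shown to be bi-Lipschitz. On the other hand, the method
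of \cite{CCV} adapts to nonlocal equations \cite{CPS}, while ours needs the
profile equation to be an ODE.
\end{nb}

\begin{nb}\label{nb:const}
The statement in \cite{CCV} (we refer to the arXiv version) has the values
\[
a=-\frac3{4\pi}|A|^2,\qquad
B=\frac{-3i\e}{16\pi\sqrt2}e^{ia\ln3}|A|^2A,\qquad
z(0^+)=c+\frac{3i}{2\pi}\alpha .
\]
These must be replaced by the ones above. The factor $\e$ in $a$ does appear in
\cite[Section~5.1]{CCV}. The coefficient of $\alpha$ is dictated by
$\hat1=2\pi\delta_0$, and changing it only rescales that parameter. The term in
$B$ comes from three equal frequencies $\xi/3$, so it involves
$\hat V(\xi/3)^3/\sqrt3$, as in the asymptotic equation recalled in
\cite[Section~1.1]{CC24}.
\end{nb}

The following uniqueness statement shows that these changes are forced, and are
not the result of constructing different solutions.

\begin{prop}\label{prop:uniq}
Let $V\in C^2(\R)\cap\mathcal S'(\R)$ be a real valued solution of
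\eqref{painleve}. If $|\alpha|$ and $\|e^{-i\xi^3}\hat V\|_{Z^0}$ are small
enough, then $V$ is one of the profiles of Theorem~\ref{th1}. If moreover
\eqref{asymp} holds for some $A\ne0$, $a\in\R$, $B\in\C$ and $z\in Z^k$ with
$k>0$, then $a$ and $B$ are given by \eqref{aB}, and $z(0^+)$ has imaginary part
$3\pi\alpha$.
\end{prop}

\section{Outline of the proof}

\subsection{Reduction to physical space}

Let $V$ be a bounded solution of \eqref{painleve} and put
$v=e^{-i\xi^3}\hat V$. The Fourier transform of \eqref{painleve} is
$-\xi^2\hat V=\frac i3\hat V'-\e\widehat{V^3}+2\pi\alpha\delta_0$, that is,
\begin{equation}\label{eq:v}
v'=-3i\e\,e^{-i\xi^3}\,\widehat{V^3}+6\pi i\alpha\,\delta_0
\qquad\text{in }\mathcal D'(\R).
\end{equation}
In \cite{CCV} this is the equation to be solved. We construct $V$ first, and use
\eqref{eq:v} only as a formula for $v'$.

On the half-line $y\le-3$, where $V$ oscillates, we work with
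\begin{equation}\label{eq:s}
y=-3s^2,\qquad s\ge1,\qquad \theta(s)=\frac\pi4-2s^3 .
\end{equation}
The main observation is that $V$ and $(V^3)'$ have the same form there. Each is
\emph{exactly} a finite sum of terms $s^{-1/2}g(s)e^{im\theta}$, with
$m\in\mathbb Z$ and with $g$ and $sg'$ bounded. One integration by parts gives
the Fourier transform of such a term up to $O(\xi^{-1})$. This determines $v$ up
to $O(\xi^{-1})$ and, by \eqref{eq:v}, $v'$ up to $O(\xi^{-2})$, which is the
accuracy required by $Z^1$. The two terms of \eqref{asymp} come from the
harmonics $m=1$ and $m=3$.

The individual tools are classical. The change of unknown \eqref{eq:q} is the
first step of the averaging method \cite{BM61}. Integrating by parts against a
Fresnel integral is a standard approach to stationary phase \cite{Er56}, also
used in \cite{CCV}. The correspondence between the amplitude at $y=-3\xi^2$ and
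the Fourier transform at $\xi$ is familiar from modified scattering
\cite{HN99,HG16}.

\subsection{Organisation and notation}

Section~\ref{sec:3} treats the oscillatory integral. In Section~\ref{sec:4} we
construct a family of profiles indexed by
\[
p=(\beta,\alpha)\in\R^2,\qquad \beta=V(3).
\]
Section~\ref{sec:5} computes their Fourier transforms, trades $\beta$ for $c$,
and concludes.

The parameter $p$ always lies in a small ball centered at $0$, and the constants
in $O$, $\lesssim$ and $\sim$ do not depend on it. A prime denotes the
derivative of a function with respect to its own variable ($y$, $s$ or $\xi$).
We write $\jap y=(1+y^2)^{1/2}$ and
\[
\gamma=-\frac{3\e}{4\pi}.
\]

\section{A preliminary estimate}\label{sec:3}

\begin{lem}\label{lem:osc}
Fix $m\in\mathbb Z$, and let $g\in C^1([1,+\infty))$ satisfy $|g|+s|g'|\le M$.
With the notation \eqref{eq:s}, define
\[
f(y)=\frac{g(s)e^{im\theta(s)}}{\sqrt{12\pi s}}\quad\text{for }y\le-3,
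\qquad f(y)=0\quad\text{for }y>-3 .
\]
Then $\hat f$ is continuous on $(0,+\infty)$, where
\begin{equation}\label{eq:osc}
\hat f(\xi)=\mathbf 1_{1\le m\le\xi}\,
\frac{e^{i(m-1)\pi/4}}{\sqrt m}\,e^{i\xi^3/m^2}g\Big(\frac\xi m\Big)
+O\Big(\frac M{\xi+|m|}\Big).
\end{equation}
If $m\ne0$, then $\hat f$ is continuous on $\R$ and
$\|\hat f\|_{L^\infty}\lesssim M$.
\end{lem}

\begin{proof}
We may take $M=1$. Let $\xi\ge0$, with $\xi>0$ if $m=0$. We have
\[
\hat f(\xi)=\sqrt{3/\pi}\;e^{im\pi/4}I,\qquad
I=\int_1^\infty e^{i\phi(s)}g(s)\sqrt s\,ds,\qquad \phi(s)=3\xi s^2-2ms^3 .
\]
Indeed, the integrations by parts below show that this improper integral
converges locally uniformly in $\xi$, so it represents the distribution
$\hat f$.

\emph{Case $m\le0$.} Here $\phi'=6s(\xi+|m|s)$, so $h=g\sqrt s/\phi'$ satisfies
$|h|+s|h'|\lesssim s^{-1/2}(\xi+|m|)^{-1}$. Integrating by parts,
$|I|\le|h(1)|+\int_1^\infty|h'|\lesssim(\xi+|m|)^{-1}$.

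\emph{Case $m\ge1$.} Let $\sigma=\xi/m$. Then
\[
\phi=m\sigma^3-m\tau^2,\qquad\text{where}\quad
\tau(s)=(s-\sigma)\sqrt{2s+\sigma},\qquad
\tau'(s)=\frac{3s}{\sqrt{2s+\sigma}} .
\]
This time we put $h=g\sqrt s/\tau'=\frac13g\sqrt{2+\sigma/s}$, and we use the
Fresnel integral
\[
F(\tau)=\int_\tau^\infty e^{-imt^2}dt
=\sqrt{\frac\pi m}\,e^{-i\pi/4}\,\mathbf 1_{\tau\le0}
+O\Big(\frac1{1+|\tau|}\Big).
\]
Integrating by parts,
\[
e^{-im\sigma^3}I=\int_1^\infty h\,e^{-im\tau^2}\tau'\,ds
=h(1)F(\tau(1))+\int_1^\infty h'(s)F(\tau(s))\,ds .
\]
As $\tau\le0$ means $s\le\sigma$, the first term of $F$ contributes nothing if
$\sigma<1$, and contributes $\sqrt{\pi/m}\,e^{-i\pi/4}h(\sigma)$ if
$\sigma\ge1$. Since $h(\sigma)=g(\sigma)/\sqrt3$, this is the main term of
\eqref{eq:osc}. Since $|h|+s|h'|\lesssim s^{-1/2}\sqrt{2s+\sigma}$, the second
term of $F$ contributes at most a constant times
\[
\frac1{D(1)}+\int_1^\infty\frac{ds}{s^{3/2}D(s)},\qquad
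D(s)=|s-\sigma|+(2s+\sigma)^{-1/2}.
\]
We have $D(s)\gtrsim1+\sigma$, unless $\sigma>2$ and $|s-\sigma|<\sigma/2$. That
exceptional interval does not contain $s=1$, and it adds
$O(\sigma^{-3/2}\ln\sigma)$ to the integral. The error is therefore
$O((1+\sigma)^{-1})$, which proves \eqref{eq:osc}.

For $m\neq0$ we have covered all $\xi\ge0$. Complex conjugation turns
$(g,m,\xi)$ into $(\bar g,-m,-\xi)$, so it covers $\xi\le0$, and the last
assertion follows.
\end{proof}

\section{Asymptotics for $V$}\label{sec:4}

We begin on the right, where \eqref{painleve} obeys a maximum principle.

\begin{lem}[Non-oscillatory region]\label{lem:right}
There is $\delta>0$ such that, for each small $p=(\beta,\alpha)$, equation
\eqref{painleve} has exactly one real solution on $[3,+\infty)$ with
$V(3)=\beta$ and $\sup_{y\ge3}|V|<\delta$. It extends to $[-3,+\infty)$. On this
interval, $V(y)$ and $V'(y)$ are $C^1$ functions of $p$, and
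\begin{equation}\label{eq:right}
\jap y|V|+\jap y^2|V'|+|V''|\lesssim|p|,\qquad|\partial_pV|\lesssim1 .
\end{equation}
\end{lem}

\begin{proof}
Let $L=-\partial_y^2+y/3$ on $[3,+\infty)$. For real $C^2$ functions $f$ and
$b$, with $f$ bounded and $b\ge0$,
\begin{equation}\label{eq:max}
|Lf|\le Lb\ \text{ and }\ |f(3)|\le b(3)\quad\Longrightarrow\quad|f|\le b .
\end{equation}
Indeed, for $\eta>0$ the function $b+\eta y\pm f$ is positive at $3$ and near
$+\infty$, and its image under $L$ is positive, so it has no negative minimum.
We use the barriers $1$, $y^{-1}$ and $y^{-2}$, which satisfy
\[
L1\ge1,\qquad L(y^{-1})\ge\frac19,\qquad L(y^{-2})\ge\frac1{9y}.
\]

For $g$ in the space $C_b$ of bounded continuous real functions on
$[3,+\infty)$, the problem $Lf=g$, $f(3)=\beta$ has a solution $f=T(\beta,g)$
with $|f|\le|\beta|+\|g\|_\infty$. To obtain it, solve on $[3,n]$ with $f(n)=0$,
where the maximum principle gives this bound, and let $n\to\infty$ along a
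subsequence. By \eqref{eq:max} it is the only bounded solution, so $T$ is a
bounded linear map. Our problem is thus
\[
V=T(\beta,\e V^3-\alpha).
\]
The implicit function theorem gives a unique small solution $V\in C_b$. It is a
$C^1$ function of $p$, with $\|V\|_\infty\lesssim|p|$ and
$\|\partial_pV\|_\infty\lesssim1$.

As $|LV|\lesssim|p|$, \eqref{eq:max} gives $|V|\lesssim|p|/y$. Then
$|V''|\lesssim|p|$ by \eqref{painleve}, and $|V'|\lesssim|p|$ by interpolation.
Hence $L(V')=3\e V^2V'-V/3=O(|p|/y)$, and \eqref{eq:max} gives
$|V'|\lesssim|p|/y^2$.

Finally, $V'(3)=V(4)-V(3)-\int_3^4(4-y)V''\,dy$ is $C^1$ in $p$, by
\eqref{painleve}. Since $V=0$ when $p=0$, the remaining assertions follow from
the smooth dependence of solutions of an ODE on data and parameters.
\end{proof}

We now continue $V$ to the left, in the variables \eqref{eq:s}. Write
$\dot u=u'/(6s^2)$, so that $\dot\theta=-1$, and define functions $u$, $W$, $w$
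of $s$ by
\begin{equation}\label{eq:defw}
V(-3s^2)=\frac{u(s)}{\sqrt{3\pi s}}+\frac\alpha{s^2},\qquad
W=u+i\dot u=we^{i\theta}.
\end{equation}
The symbol $R_d$ will stand for any polynomial in
$w,\bar w,\alpha,s^{-1/2},e^{\pm i\theta}$, with coefficients independent of $s$
and $p$, whose monomials all have degree at least $d$ in $(w,\bar w,\alpha)$. It
may change from one occurrence to the next.

\begin{lem}[Oscillatory region]\label{lem:left}
For small $p$, the solution $V$ extends to $\R$. There is a $C^1$ function
$p\mapsto A=O(|p|)$ such that, with $a=\gamma|A|^2$ and for all $s\ge1$,
\begin{equation}\label{eq:left}
|w|+s|w'|\lesssim|p|,\qquad w(s)=As^{ia}+O(|p|s^{-3/2}).
\end{equation}
Moreover, $|V|\lesssim|p|\jap y^{-1/4}$ and $|\partial_pV|\lesssim1$ on $\R$.
\end{lem}

\begin{proof}
\emph{The equation for $w$.} Since $\partial_y=-(6s)^{-1}\partial_s$,
\begin{equation}\label{eq:dy}
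\partial_y(s^{-1/2}u)=-s^{1/2}\Big(\dot u-\frac u{12s^3}\Big),\qquad
\partial_y^2(s^{-1/2}u)=s^{3/2}\Big(\ddot u+\frac{5u}{144s^6}\Big).
\end{equation}
With $\tilde\alpha=\sqrt{3\pi}\,\alpha$, equation \eqref{painleve} therefore
becomes
\[
\ddot u+u=-\frac\e{3\pi s^3}\Big(u+\frac{\tilde\alpha}{s^{3/2}}\Big)^3
-\frac{5u}{144s^6}-\frac{2\tilde\alpha}{9s^{15/2}} .
\]
As $w'=6is^2e^{-i\theta}(\ddot u+u)$ and
$2u=we^{i\theta}+\bar we^{-i\theta}$, we get
\begin{equation}\label{eq:w}
w'=\frac{i\gamma}{3s}\Big(3|w|^2w+w^3e^{2i\theta}+3|w|^2\bar we^{-2i\theta}
+\bar w^3e^{-4i\theta}\Big)+s^{-5/2}R_1 .
\end{equation}
Set
\begin{equation}\label{eq:q}
q=w+\frac\gamma{72s^3}\Big(2w^3e^{2i\theta}-6|w|^2\bar we^{-2i\theta}
-\bar w^3e^{-4i\theta}\Big).
\end{equation}
In $q'$, the derivatives of the exponentials cancel the three oscillating terms
in the bracket of \eqref{eq:w}, because $\theta'=-6s^2$. The other terms coming
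from the correction are of the form $s^{-4}R_3$, and so is
$(|q|^2q-|w|^2w)/s$. Hence
\begin{equation}\label{eq:q'}
q'=\frac{i\gamma}s|q|^2q+s^{-5/2}R_1,\qquad (|q|^2)'=s^{-5/2}R_2 .
\end{equation}

\emph{Proof of \eqref{eq:left}.} As long as $|w|\le1$, we have
$|q-w|\le|w|/2$, and so $|(|q|^2)'|\lesssim s^{-5/2}(|q|^2+\alpha^2)$. By
Gronwall's lemma and \eqref{eq:right},
\[
|w(s)|\lesssim|w(1)|+|\alpha|\lesssim|p| .
\]
For small $p$, it follows that $|w|$ never reaches $1$. Thus $V$ is global,
$|V|\lesssim|p|\jap y^{-1/4}$, and $s|w'|\lesssim|p|$ by \eqref{eq:w}. By
\eqref{eq:q'}, $|q|^2$ has a limit $\rho$ at infinity. With $a=\gamma\rho$, we
obtain
\begin{align}
|q(s)|^2-\rho&=-\int_s^\infty(|q|^2)'=O(|p|^2s^{-3/2}),\label{eq:rho}\\
(s^{-ia}q)'&=s^{-ia}\Big(\frac{i\gamma}s(|q|^2-\rho)q+s^{-5/2}R_1\Big)
=O(|p|s^{-5/2}).\label{eq:A}
\end{align}
So $s^{-ia}q=A+O(|p|s^{-3/2})$, where $A=q(1)+\int_1^\infty(s^{-ia}q)'\,ds$. In
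particular $A=O(|p|)$ and $\rho=|A|^2$. As $q-w=O(|p|^3s^{-3})$, this proves
\eqref{eq:left}.

\emph{Dependence on $p$.} For each $s$, $w(s)$ is $C^1$ in $p$. Differentiating
\eqref{eq:w},
\[
|\partial_pw'|\lesssim\big(|p|^2s^{-1}+s^{-5/2}\big)|\partial_pw|+s^{-5/2}.
\]
By Gronwall's lemma, $|\partial_pw|\lesssim s^{C|p|^2}\le s^{1/2}$ for small
$p$, and so $|\partial_pV|\lesssim1$. It also follows that $\partial_pq$ and
$\partial_pR_d$ are $O(s^{1/2})$, so that $\partial_p(|q|^2)'=O(s^{-2})$. We may
then differentiate under the integral in \eqref{eq:rho}: $\rho$ is $C^1$ in $p$,
and $\partial_p(|q|^2-\rho)=O(s^{-1})$. By \eqref{eq:A},
$\partial_p(s^{-ia}q)'=O(s^{-5/2}\ln s+s^{-2})$. This is integrable, so $A$ is
$C^1$ in $p$.
\end{proof}

\section{Asymptotics for $\hat V$}\label{sec:5}

Let $V$ be the profile just constructed, and $v=e^{-i\xi^3}\hat V$.

\subsection{Passing to Fourier space}

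\begin{lem}\label{lem:fourier}
The distribution $v$ is a bounded function, of class $C^1$ outside $0$, and
$|v'|\lesssim|p|^3$ there. There is $c=c(p)\in\R$ such that
$v(0^\pm)=c\pm3\pi i\alpha$. For $\xi\ge3$,
\begin{align}
v(\xi)&=w(\xi)+O(|p|\xi^{-1}),\label{eq:v0}\\
v'(\xi)&=\frac{i\gamma}\xi\Big(|w(\xi)|^2w(\xi)
+\frac i{\sqrt3}\,e^{-\frac89i\xi^3}w(\xi/3)^3\Big)+O(|p|^3\xi^{-2}).
\label{eq:v1}
\end{align}
\end{lem}

\begin{proof}
For $y\le-3$, \eqref{eq:defw} and \eqref{eq:dy} give
\begin{equation}\label{eq:VW}
V=\frac{W+\overline W+s^{-3/2}R_1}{\sqrt{12\pi s}},\qquad
V'=is\,\frac{W-\overline W+s^{-3}R_1}{\sqrt{12\pi s}},
\end{equation}
and therefore
\begin{equation}\label{eq:V3}
(V^3)'=3V^2V'=\frac i{4\pi}\,
\frac{W^3+|W|^2W-|W|^2\overline W-\overline W^3+s^{-3/2}R_3}{\sqrt{12\pi s}} .
\end{equation}
Recall that $W=we^{i\theta}$. By \eqref{eq:left}, every monomial of an $R_d$ has
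the form $g(s)e^{im\theta}$ with $|g|+s|g'|\lesssim|p|^d$. We can thus apply
Lemma~\ref{lem:osc} term by term.

\emph{Low frequencies.} By \eqref{eq:right} and \eqref{eq:VW},
\[
V^3=\mathbf 1_{y\le-3}\,(12\pi s)^{-3/2}(W+\overline W)^3
+O(|p|^3\jap y^{-3/2}).
\]
The first term contains only the harmonics $m=\pm1,\pm3$, and the second is
integrable. Hence $\widehat{V^3}$ is continuous and $O(|p|^3)$ on $\R$. By
\eqref{eq:v}, $v-3\pi i\alpha\sgn\xi$ is a $C^1$ function on $\R$, with
derivative $O(|p|^3)$. Its value $c$ at $0$ is real, because
$v(-\xi)=\overline{v(\xi)}$.

\emph{High frequencies.} Let $\xi\ge3$. On $[-3,+\infty)$, by \eqref{eq:right},
the functions $V$ and $(V^3)'$ tend to $0$ at infinity, and their derivatives
have $L^1$ norms $O(|p|)$ and $O(|p|^3)$. This half-line therefore contributes
$O(|p|/\xi)$ and $O(|p|^3/\xi)$ to their Fourier transforms.

On $(-\infty,-3]$ we use \eqref{eq:osc}. A monomial of $s^{-3/2}R_d$ contributes
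$O(|p|^d/\xi)$, since its main term, if there is one, is $O(|p|^d\xi^{-3/2})$.
Negative harmonics have no main term. What is left is $W$ in the formula for
$V$, which gives \eqref{eq:v0}, and $|W|^2W+W^3$ in \eqref{eq:V3}, which gives
\[
i\xi\,\widehat{V^3}(\xi)=\frac i{4\pi}\Big(e^{i\xi^3}|w(\xi)|^2w(\xi)
+\frac i{\sqrt3}\,e^{i\xi^3/9}w(\xi/3)^3\Big)+O(|p|^3\xi^{-1}).
\]
Together with \eqref{eq:v}, this is \eqref{eq:v1}. Finally, $v$ is bounded by
\eqref{eq:v0} and symmetry.
\end{proof}

\subsection{The mean as a parameter}

\begin{lem}\label{lem:c}
The map $p\mapsto(c(p),\alpha)$ fixes $0$ and is a $C^1$ diffeomorphism near $0$.
\end{lem}

\begin{proof}
Let $G_\lambda(y)=e^{-\lambda^2y^2}$ for $0<\lambda\le1$. Since $\hat V$ is
bounded and has limits $c\pm3\pi i\alpha$ at $0^\pm$, Parseval's formula gives
$\int VG_\lambda\to c$ as $\lambda\to0$. We test \eqref{painleve} against
$\psi G_\lambda$, where $\psi(y)=3y\jap y^{-2}$. The term in $\alpha$ vanishes
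because $\psi$ is odd, and $y\psi/3=1-\jap y^{-2}$, so
\[
\int VG_\lambda=\int\Big((\psi G_\lambda)''V+\jap y^{-2}G_\lambda V
+\e\psi G_\lambda V^3\Big).
\]
We have $|(\psi G_\lambda)''|\lesssim\jap y^{-3}$ uniformly in $\lambda$, and
$|\psi V^3|\lesssim\jap y^{-7/4}$. By dominated convergence,
\begin{equation}\label{eq:c}
c=\int\Big(\big(\psi''+\jap y^{-2}\big)V+\e\psi V^3\Big)dy .
\end{equation}
By Lemma~\ref{lem:left}, the derivative of the integrand in $p$ is
$O(\jap y^{-3/2})$. So $c$ is $C^1$, and $c(0)=0$.

It remains to see that $\partial_\beta c(0)\ne0$. The function
$Y=\partial_\beta V|_{p=0}$ is a bounded solution of $Y''=yY/3$ with $Y(3)=1$.
As in \eqref{eq:v}, $(e^{-i\xi^3}\hat Y)'=0$, so $\hat Y=\mu e^{i\xi^3}$ for a
constant $\mu\ne0$. The argument that gave \eqref{eq:c}, applied to this linear
equation, yields
\[
\mu=\int\big(\psi''+\jap y^{-2}\big)Y\,dy=\partial_\beta c(0).\qedhere
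\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th1}]
Given a small $(c,\alpha)$, Lemma~\ref{lem:c} provides $p$, with
$|p|\sim|c|+|\alpha|$. Let $V$, $A$ and $a$ be as in Lemma~\ref{lem:left}, and
define $B$ by \eqref{aB}; equivalently,
\[
\frac{8i}3B=\frac\gamma{\sqrt3}\,3^{-3ia}A^3 .
\]
For $\xi>0$ put
\[
S(\xi)=\chi(\xi)\big(A\xi^{ia}+B\xi^{3ia-3}e^{-\frac89i\xi^3}\big),\qquad
z(\xi)=v(\xi)-S(\xi),\qquad z(-\xi)=\overline{z(\xi)} .
\]
Then \eqref{asymp} and \eqref{aB} hold, and $z(0^+)=v(0^+)=c+3\pi i\alpha$.

Let $\xi\ge3$. Inserting \eqref{eq:left} in \eqref{eq:v1}, we find
\[
v'(\xi)=iaA\xi^{ia-1}-\frac{8i}3B\xi^{3ia-1}e^{-\frac89i\xi^3}
+O(|p|^3\xi^{-2})=S'(\xi)+O(|p|^3\xi^{-2}).
\]
By \eqref{eq:v0} and \eqref{eq:left}, $z$ tends to $0$ at $+\infty$. Hence
\[
\xi|z(\xi)|+\xi^2|z'(\xi)|\lesssim|p|^3\qquad\text{for }\xi\ge3 .
\]
In particular $v(3)=S(3)+O(|p|^3)=A+O(|p|^3)$. Since $v'=O(|p|^3)$, we get
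$v=A+O(|p|^3)$ on all of $(0,3]$. This shows that $|z|+|z'|\lesssim|p|$ on
$(0,3]$. Letting $\xi\to0^+$, it also gives \eqref{Alin}, and so $|A|\sim|p|$.
We conclude that, for $0\le k\le1$,
\[
\|z\|_{Z^k}\le2\|z\|_{Z^1}\lesssim|A| .
\]

Finally, $(c,\alpha)\mapsto A$ is $C^1$ by Lemmas~\ref{lem:left}
and~\ref{lem:c}. By \eqref{Alin}, it vanishes at $0$, and its differential there
is the isomorphism $(c,\alpha)\mapsto c+3\pi i\alpha$. For small $\epsilon_0$,
the inverse function theorem shows that it is a bi-Lipschitz diffeomorphism of
the disc $c^2+\alpha^2<\epsilon_0$ onto a neighbourhood of $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniq}]
Let $v=e^{-i\xi^3}\hat V$. For $y\ge3$, one integration by parts in
$V(y)=\frac1\pi\Re\int_0^\infty e^{i(y\xi+\xi^3)}v(\xi)\,d\xi$ shows that the
integral converges uniformly in $y$, and that
\[
|V(y)|\le\frac{|v(0^+)|}y
+\int_0^\infty\Big|\partial_\xi\frac{v(\xi)}{y+3\xi^2}\Big|\,d\xi
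\lesssim\|v\|_{Z^0}.
\]
By the uniqueness in Lemma~\ref{lem:right}, $V$ coincides with our profile of
parameter $p=(V(3),\alpha)$ on $[3,+\infty)$, and hence on $\R$. By
Lemma~\ref{lem:c}, it is one of the profiles of Theorem~\ref{th1}.

Now consider an expansion \eqref{asymp} with $A\ne0$ and $z\in Z^k$, $k>0$. As
$\xi\to+\infty$,
\[
v(\xi)=A\xi^{ia}+o(1),\qquad
\xi v'(\xi)=iaA\xi^{ia}-\frac{8i}3B\xi^{3ia}e^{-\frac89i\xi^3}+o(1).
\]
The first relation determines $A$ and $a$, and the second then determines $B$.
So this expansion is the one given by Theorem~\ref{th1}.
\end{proof}

\end{document}
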